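\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\CC}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\Matr}{\mathrm{Matr}}
\newcommand{\Split}{\mathrm{Split}}
\newcommand{\Maps}{\mathrm{Maps}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\qRel}{\mathbf{qRel}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}

\title{A Giraud theorem for quantum allegories}
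\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a \emph{quantum allegory} to be a dagger compact quantaloid satisfying three axioms that hold both for relations between sets and for relations between quantum sets, and we determine all of them. After completion, a quantum allegory is a product of two factors. The first consists of the relations in a Boolean $\infty$-pretopos. The second consists of matrices of operator spaces in abelian tensor categories indexed by such a pretopos. Conversely, every such product is a quantum allegory. The axioms mention no linear structure: addition, subtraction and the ground field are recovered from the order and the monoidal product. A quantum allegory with two scalars whose generators satisfy a pigeonhole principle comes either from a profinite group or from a Tannakian category, and in the complex case from a compact group.
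\end{abstract}

\tableofcontents

\section{Introduction}

A quantum set is a family of finite-dimensional Hilbert spaces, and a binary relation between quantum sets is a matrix of operator spaces \cite{Kornell,Weaver}. Interpreting a classical definition in the resulting category $\qRel$ yields a noncommutative version of it, as in the theory of quantum posets \cite{KLM}. Jen\v{c}a and Lindenhovius \cite{JL} showed that much of this theory can be carried out in dagger compact quantaloids with dagger kernels in which each object has exactly one $\bot$-monic effect. They also showed that $\qRel$ is not an allegory, and they ended with the problem of finding the right notions of \emph{quantum allegory} and \emph{quantum topos}.

The classical notions owe much of their use to representation theorems. A unitary tabular allegory consists of the relations in a regular category \cite{FS}, and a category satisfying Giraud's axioms consists of the sheaves on a site; see \cite{HS} for the quantaloids that arise in this way. Nothing comparable was available for the quantaloids of \cite{JL}. Their quantum examples are built from linear algebra, whereas their axioms speak only of joins, composition, the dagger and the monoidal product.

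In this article we add one condition, namely that homsets are modular lattices, and we classify the resulting \emph{quantum allegories}. Every quantum allegory embeds fully in a complete one, that is, one with small dagger biproducts and split projections. Our main result, Theorem \ref{thm:main}, states that the complete quantum allegories are exactly the products
\[\Rel(\E_0)\times\qRel(\E,\T).\]
Here $\E_0$ is a Boolean $\infty$-pretopos, for instance a Boolean Grothendieck topos. The pair $(\E,\T)$ is a \emph{quantum site}: a base category $\E$ together with an indexed family $\T$ of abelian dagger compact categories. The second factor is built from $(\E,\T)$ in the way that $\qRel$ is built from sets and Hilbert spaces. No atomicity or finiteness is assumed. In particular, a model with two scalars is either entirely classical or linear over a field of characteristic zero.

The classification becomes concrete under a finiteness condition. Call an object $X$ finite if, for some $n$, the identity of $X^{\otimes n}$ lies below the join of the other permutations. For sets this is the pigeonhole principle, and for Hilbert spaces it is the vanishing of an exterior power. Theorem \ref{thm:finite} states that a complete quantum allegory with two scalars and finite generators comes from a profinite group or from a Tannakian category. Galois categories and the representation categories of compact groups are thus governed by the same order-theoretic axioms.

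The proof has two parts. First, we show that the equality relation of any object is tabulated by a classical object, over which the given object has a single fibre. Second, we show that the objects with a single fibre and a chosen pure state form an abelian tensor category.

The closest earlier work is that of Tull \cite{TullPhases,Tull}, who recovers a linear category from its quotient by global phases and uses this to reconstruct categories of completely positive maps. From him we take the idea of fixing phases by adjoining a distinguished pure state. He obtains sums from phased biproducts, which he derives from purification and further operational principles. We obtain them from the modular law, in the spirit of von Neumann's coordinatization theorem \cite{vN}. The axiomatizations of Hilbert spaces \cite{HK} and of $\Rel$ \cite{KornellRel} single out particular categories, and assume that the monoidal unit is a separator, which fails in $\qRel$. The classical part of our argument rests on \cite{CW,FS}, and the last step of Theorem \ref{thm:finite} rests on the theorems of Grothendieck, Deligne and Doplicher--Roberts.

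Section \ref{sec:prelim} fixes notation. In Section \ref{sec:allegories} we introduce quantum allegories, and in Section \ref{sec:sites} we construct them from quantum sites. Section \ref{sec:linear} recovers the linear structure and Section \ref{sec:classical} the classical base. The classification is proved in Section \ref{sec:main}, where we also obtain power objects. Section \ref{sec:finite} treats finite generators.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dagger compact quantaloids}

A \emph{dagger compact quantaloid} is a dagger compact category whose homsets are complete lattices, such that composition, $\otimes$ and $\dag$ preserve joins in each argument \cite{JL}. A \emph{homomorphism} is a dagger strong symmetric monoidal functor that preserves joins. We suppress associators and unitors where no confusion can arise, and write composition as juxtaposition.

We write $0$ for least morphisms, $1$ for $\id_I$, and $\top$ or $\top_X$ for the largest state $I\to X$. The \emph{range} of a morphism $r$ is the state $r\top$. The quantaloid is \emph{binary} if it has exactly two scalars. A \emph{map} is a morphism $f$ with $f^\dag f\geq\id$ and $ff^\dag\leq\id$.

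The cup is $\eta:I\to X^*\otimes X$, the cap is $\epsilon=\eta^\dag\sigma$, and the conjugate of $r:X\to Y$ is $r_*:X^*\to Y^*$. Taking names, $\name r=(\id\otimes r)\eta$, is an order isomorphism $\Q(X,Y)\to\Q(I,X^*\otimes Y)$. For states $a,b$ and parallel morphisms $r,t$ we have
\begin{equation}\label{eq:names}
(a_*\otimes b)^\dag\name r=b^\dag ra,\qquad \name r^\dag\name t=\Tr(r^\dag t).
\end{equation}

\subsection{Completions}

A \emph{projection} is a morphism $e=e^\dag=ee$. It \emph{splits} if $e=mm^\dag$ for a dagger mono $m$. We call $Y$ a \emph{retract} of $X$ if there is a dagger mono $Y\to X$. The category $\Split(\Q)$ has as objects the pairs $(X,e)$ with $e$ a projection on $X$, and as morphisms $(X,e)\to(Y,e')$ those $r$ with $e're=r$. It is again dagger compact \cite{Selinger}, and it inherits joins and dagger biproducts. We write $\Matr(\Q)$ for the dagger biproduct completion of \cite{JL}.

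We call $\Q$ \emph{complete} if it has small dagger biproducts and all its projections split. Its \emph{completion} is $\Split(\Matr(\Q))$. A class of objects \emph{generates} a complete $\Q$ if every object is a retract of a biproduct of objects in the class. If the image of a fully faithful homomorphism $\R\to\Q$ generates $\Q$, then $\Q$ is equivalent to the completion of $\R$.

\subsection{Bicategories of relations}

An \emph{$\infty$-pretopos} is a locally small, well-powered exact category with small coproducts that are disjoint and stable under pullback. By Giraud's theorem, it is a Grothendieck topos precisely when it has a generating set. We write $\Rel(\E)$ for its quantaloid of relations. We use the following form of the results of \cite[Sections 1--3]{CW} and \cite[Sections 2.1--2.2]{FS}.

\begin{theorem}\label{thm:CW}
Let $\R$ be a dagger compact quantaloid with small dagger biproducts. Suppose that every object carries a cocommutative comonoid $(\delta,\top^\dag)$ such that
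\begin{itemize}
\item[(1)] $\delta$ and $\top^\dag$ are maps, and $\delta\delta^\dag=(\delta^\dag\otimes\id)(\id\otimes\delta)$;
\item[(2)] $\delta r\leq(r\otimes r)\delta$ and $\top^\dag r\leq\top^\dag$ for every morphism $r$;
\item[(3)] $r^\dag$ is the transpose of $r$ with respect to the cups $\delta\top$.
\end{itemize}
Then $\Split(\R)\simeq\Rel(\E)$, where $\E=\Maps(\Split(\R))$ is an $\infty$-pretopos with product $\otimes$ and diagonals $\delta$.
\end{theorem}

\section{Quantum allegories}\label{sec:allegories}

\subsection{Definition and basic properties}

\begin{definition}
A \emph{quantum allegory} is a dagger compact quantaloid in which the following hold for each object $X$.
\begin{itemize}
\item[(Q1)] The states of $X$ form a modular ortholattice in which $b\leq\neg a$ if and only if $a^\dag b=0$.
\item[(Q2)] For each state $a$ of $X$ there is a projection $P_a$ on $X$ such that, for all $r$ with codomain $X$, we have $P_ar=r$ if and only if $(\neg a)^\dag r=0$.
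\item[(Q3)] If $r$ has codomain $X$ and $\top^\dag r=0$, then $r=0$.
\end{itemize}
\end{definition}

The projection $P_a$ is unique. By compactness, (Q2) and (Q3) also apply to a single factor of a codomain $X\otimes Y$. By \eqref{eq:names}, every homset is a modular ortholattice in which $r\perp t$ if and only if $\Tr(r^\dag t)=0$.

\begin{example}
In $\qRel$, a state is a subspace of each atom, and $P_a$ is spanned, atom by atom, by the orthogonal projections. If $\E$ is a Boolean $\infty$-pretopos, then $\Rel(\E)$ is a complete quantum allegory in which $P_a$ is the partial identity on the subobject $a$.
\end{example}

\begin{lemma}\label{lem:basic}
The following hold in a quantum allegory.
\begin{itemize}
\item[(a)] If $r\top=0$ or $r^\dag r=0$, then $r=0$. We have $P_ar=r$ if and only if $r\top\leq a$. Moreover, $P_a\top=a$ and $P_ab=a\wedge(\neg a\vee b)$.
\item[(b)] We have $\top_I=1$, $\top_X\otimes\top_Y=\top_{X\otimes Y}$ and $P_{a\otimes b}=P_a\otimes P_b$. The largest morphism $X\to Y$ is $\top_Y\top_X^\dag$.
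\item[(c)] If $ra\leq b$ and $r(\neg a)\leq\neg b$, then $rP_a=P_br$. If $a$ and $b$ are joins of subfamilies of an orthogonal family with join $\top$, then $P_aP_b=P_{a\wedge b}$.
\item[(d)] The morphisms $z\leq\id_X$ form a Boolean algebra with composition as meet. Each of them equals $P_{z\top}$ and commutes with every $P_a$. For a state $a$, we have $(a^\dag a)\cdot a=a$ and $a^\dag a=\top^\dag a$.
\item[(e)] If $e^\dag=e$ and $ee\leq e$, then $P_{e\top}\leq e$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first claim follows from (Q3) and (Q1). Hence $(\neg a)^\dag r=0$ if and only if $r\top\leq a$. Taking $r=a$ and $r=P_a$ in (Q2) gives $P_a\top=a$. For $x\leq a$ we have $x^\dag P_ab=x^\dag b$, so $a\wedge\neg P_ab=a\wedge\neg b$. The formula now follows by orthomodularity.

(b) We have $\neg1=0$. By (Q3), no nonzero state is orthogonal to $\top\otimes\top$. The projection $R=P_a\otimes P_b$ has range $a\otimes b$, so $P_{a\otimes b}R=R$. Applying (Q2) to each factor gives $RP_{a\otimes b}=P_{a\otimes b}$, and taking daggers gives $R=P_{a\otimes b}$. The last claim follows by taking names.

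(c) By (a), $P_brP_a=rP_a$. The second hypothesis says that $r^\dag b\leq a$, so $P_ar^\dag P_b=r^\dag P_b$. Take the dagger and compare. In the second claim, $P_ab\leq b$ and $P_a(\neg b)\leq\neg b$ by (a). So $P_aP_b$ is a projection with range $a\wedge b$, and it fixes every morphism with range below $a\wedge b$.

(d) Let $z'=\id\wedge\neg z$. Then $z\vee z'=\id$, and $zz'$ and $z'z$ lie below $z\wedge z'=0$. So $z=z(z\vee z')=zz$. It follows that composition is meet, and the interval is Boolean. The morphism $t=z\wedge(z')^\dag$ satisfies $t^\dag t=0$, so $z\leq z^\dag$ and $z=z^\dag$. Since $z'P_{z\top}$ has range $0$, we obtain $P_{z\top}=zP_{z\top}=(P_{z\top}z)^\dag=z$. It commutes with $P_a$ by (c). Finally, let $s=a^\dag a$. The state $x=\neg s\cdot a$ has $x^\dag x=0$, so $a=s\cdot a$, whence $\top^\dag a\leq s\leq\top^\dag a$.

(e) Let $u=\neg e\wedge(e\vee\id)$, so that $\id\leq e\vee u$. By (a), $\name u=P_{\neg\name e}\eta$, so $\Tr(u^\dag t)=\Tr(t)$ for all $t\leq\neg e$. Take $t=e(\neg e)$. We have $\Tr(e^\dag t)\leq\Tr(e^\dag(\neg e))=0$, so $t\leq\neg e$. Also $\Tr(t)=\Tr(e^\dag(\neg e))=0$. Therefore $\Tr((eu)^\dag(\neg e))=\Tr(u^\dag t)=0$. Thus $eu$ is orthogonal to $\neg e$ and lies below $t\leq\neg e$, so $eu=0$. Hence $P_{e\top}u=0$, and $P_{e\top}\leq P_{e\top}(e\vee u)=e$.
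\end{proof}

The next proposition relates our definition to the hypotheses of \cite{JL}.

\begin{proposition}
Let $\Q$ be a dagger compact quantaloid with a zero object. Then $\Q$ is a quantum allegory in which all $P_a$ split if and only if it has dagger kernels, each object has exactly one $\bot$-monic effect, and its homsets are modular.
\end{proposition}
\begin{proof}
In a quantum allegory, a splitting of $P_{\neg(r^\dag\top)}$ is a dagger kernel of $r$, and $a^\dag$ is $\bot$-monic if and only if $\neg a=0$. Conversely, \cite[Section 4]{JL} gives (Q1) and (Q3), and we can take $P_a=kk^\dag$ with $k$ the dagger kernel of $(\neg a)^\dag$.
\end{proof}

\subsection{Homomorphisms and splittings}

\begin{lemma}\label{lem:hom}
A homomorphism $F$ of quantum allegories that preserves the states $\top$ also preserves $\neg$, the projections $P_a$, and the right adjoints of the operations $s\mapsto rs$, $s\mapsto sr$ and $s\mapsto r\otimes s$.
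\end{lemma}
\begin{proof}
The states $Fa$ and $F(\neg a)$ are orthogonal with join $\top$, so $F$ preserves $\neg$, and hence meets. We have $\name{P_a}=(P_{a_*}\otimes P_a)\eta=P_{a_*\otimes a}\eta$, which is a lattice polynomial in $a_*\otimes a$, its complement and $\eta$. The right adjoint of $s\mapsto rs$ is $t\mapsto\neg(r^\dag(\neg t))$. The other two cases reduce to this one by compactness.
\end{proof}

\begin{lemma}\label{lem:split}
If $\Q$ is a quantum allegory, then so is $\Split(\Q)$. The projection of a state $a$ of $(X,e)$ is $eP_a$.
\end{lemma}
\begin{proof}
The states of $(X,e)$ are those $a$ with $ea=a$, and the largest is $t=e\top$. For such an $a$ we have $e(\neg a)\leq\neg a$. So $a'=t\wedge\neg a$ satisfies $ea'\leq a'$, and $ea'\geq P_ta'=a'$ by Lemma \ref{lem:basic}(e). Hence these states form a subortholattice of the interval $[0,t]$, which gives (Q1). By Lemma \ref{lem:basic}(c), $e$ commutes with $P_a$. For $r=er$ we have $eP_ar=r$ if and only if $r\top\leq a$, which gives (Q2). Finally, $t^\dag r=\top^\dag r$ gives (Q3).
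\end{proof}

\section{Quantum sites}\label{sec:sites}

\subsection{Operator spaces in a tensor category}

\begin{definition}
A \emph{positive tensor category} is an abelian dagger compact category $(\T,\otimes,\mathbf 1)$ with finite dagger biproducts and dagger kernels, in which the subobjects of each object $H$ form a small complete lattice $\Sub(H)$.
\end{definition}

In such a category each subobject $a$ is the image of a unique projection $\pi_a$, and $\Sub(H)$ is a modular ortholattice. Moreover, $f^\dag f=0$ implies $f=0$.

We define $\OS(\T)$ to have the objects of $\T$, with $\OS(\T)(H,K)=\Sub(H^*\otimes K)$. The composite of $V\subseteq H^*\otimes K$ and $W\subseteq K^*\otimes L$ is the image of $V\otimes W$ under contraction of $K\otimes K^*$. The monoidal product is the tensor product of subobjects, and the dagger is conjugation followed by the symmetry. A morphism $f$ of $\T$ gives the morphism $[f]=\mathrm{im}\name f$ of $\OS(\T)$. Identities, coherence morphisms and cups are obtained in this way.

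\begin{proposition}\label{prop:OS}
$\OS(\T)$ is a quantum allegory.
\end{proposition}
\begin{proof}
Tensoring with an object is exact and has a right adjoint. So taking images and tensoring subobjects preserve joins and commute with each other. Each axiom of a dagger compact quantaloid therefore follows from the corresponding equation in $\T$ by taking images. The states of $H$ are its subobjects, and $a^\dag b=0$ if and only if $\pi_a\pi_b=0$. For $V\subseteq K^*\otimes H$, both $[\pi_a]V=V$ and $(\neg a)^\dag V=0$ say that $V\subseteq K^*\otimes a$. This gives (Q2), and the case $a=0$ gives (Q3).
\end{proof}

\subsection{Matrices over a base}

\begin{definition}
Let $\E$ be a category with finite limits. An \emph{$\E$-indexed quantum allegory} is a functor $B\mapsto\R_B$, $f\mapsto f^*$ from $\E^{\mathrm{op}}$ to quantum allegories and strict homomorphisms that preserve $\top$. We require that each $f^*$ has a left adjoint $\exists_f$ on homsets, and that the Beck--Chevalley condition $g^*\exists_f=\exists_qp^*$ holds for each pullback square $fp=gq$.
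\end{definition}

We use the notation of predicate logic. An object or morphism of $\R_B$ is written $X(b)$ or $r(b)$, and $f^*$ is written as substitution. We write $\bigvee_b$ for $\exists$ along a product projection, and $[b=b']\,r(b)$ for $\exists$ along a diagonal. Both operations commute with substitution and with $\dag$. By Lemma \ref{lem:hom} they distribute over composition and $\otimes$; for instance, $\exists_f((f^*r)s)=r\,\exists_fs$. It follows that $\bigvee_{b'}[b=b']\,r(b,b')=r(b,b)$.

The category $\Matr_\E(\R)$ has as objects the pairs $(A,X)$ with $X\in\R_A$. A morphism $(A,X)\to(B,Y)$ is a morphism $r(a,b):X(a)\to Y(b)$ of $\R_{A\times B}$. We put
\[(sr)(a,c)=\bigvee_b s(b,c)\,r(a,b),\qquad r^\dag(b,a)=r(a,b)^\dag,\qquad \id(a,a')=[a=a']\,\id_{X(a)}.\]
The monoidal product of $(A,X)$ and $(B,Y)$ is $X(a)\otimes Y(b)$ over $A\times B$, and morphisms are tensored entrywise. Coherence morphisms and cups are diagonal matrices. For $\E=\Set$ and $\R_B=\Q^B$ this is $\Matr(\Q)$. Constructions of this kind are studied in \cite{Shulman}.

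\begin{proposition}\label{prop:Matr}
$\Matr_\E(\R)$ is a quantum allegory. In particular, the completion of a quantum allegory is a complete quantum allegory.
\end{proposition}
\begin{proof}
The verification that $\Matr(\Q)$ is a dagger compact quantaloid \cite[Section 3]{JL} uses only the rules just listed, so it applies here. The states of $(B,X)$ are the states $x(b)$ of $X$ in $\R_B$, and $\bigvee_bx(b)^\dag y(b)=0$ if and only if $x(b)^\dag y(b)=0$. This gives (Q1). The matrix $[b=b']\,P_{x(b)}$ sends $r(a,b)$ to $P_{x(b)}r(a,b)$, so (Q2) and (Q3) follow from the same axioms in $\R_{A\times B}$ and Lemma \ref{lem:hom}. For the last claim, use Lemma \ref{lem:split}.
\end{proof}

\begin{definition}
A \emph{quantum site} $(\E,\T)$ is a category $\E$ with finite limits together with a functor $B\mapsto\T_B$ from $\E^{\mathrm{op}}$ to positive tensor categories and exact strict symmetric monoidal dagger functors. We require that the functions $f^*:\Sub(H)\to\Sub(f^*H)$ have left adjoints satisfying the Beck--Chevalley condition.

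The functions $f^*$ then preserve meets and $\neg$, hence joins, so $B\mapsto\OS(\T_B)$ is an indexed quantum allegory. We write $\qRel(\E,\T)$ for the completion of $\Matr_\E(\OS(\T))$. If $\E$ is the one-point category, we write $\qRel(\T)$.
\end{definition}

\begin{example}
If $\T$ is the category of finite-dimensional Hilbert spaces, then $\Matr(\OS(\T))$ is equivalent to $\qRel$. Splitting a projection amounts to passing to a von Neumann subalgebra of a corner of a hereditarily atomic algebra, which is again hereditarily atomic \cite{Kornell}. So $\qRel(\T)\simeq\qRel$.

For a compact group $G$, let $\Rep(G)$ be its category of finite-dimensional unitary representations. Then $\qRel(\Rep(G))$ consists of the quantum sets with a continuous $G$-action whose orbits of atoms are finite, and the invariant relations. Indeed, a finite-dimensional $G$-C*-algebra $A$ embeds equivariantly in $B(L^2(A))$, where $L^2(A)$ is formed with an invariant faithful trace.
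\end{example}

\section{Linear structure}\label{sec:linear}

In this section, $\Q$ is a quantum allegory in which all projections split.

\subsection{Pure morphisms}

A \emph{kernel} is a dagger mono $k$ with $kk^\dag=P_{k\top}$. For each state $a$ of $X$ we choose a kernel $k_a:X_a\to X$ with range $a$. It identifies the states of $X_a$ with the states below $a$, and every morphism with range below $a$ factors through it. By Lemma \ref{lem:basic}(a) and (b), kernels include the unitaries and are closed under composition, $\otimes$ and conjugation.

\begin{definition}
A morphism is \emph{pure} if it is a composite of kernels and daggers of kernels. An object $X$ is \emph{connected} if $\eta_X$ is pure.
\end{definition}

In $\qRel$, the nonzero connected objects are the single Hilbert spaces, and the pure morphisms between them are the operator spaces of dimension at most one.

Pure morphisms are closed under composition, $\otimes$, $\dag$ and conjugation. Hence connected objects include $I$ and are closed under $\otimes$ and duals. They are also closed under $X\mapsto X_a$, since $\eta_{X_a}=((k_a)_*\otimes k_a)^\dag\eta_X$. A morphism with connected domain is pure if and only if its name is.

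\begin{lemma}\label{lem:lift}
Let $f$ be pure and let $x,y$ be states with $x\leq fy$. Then $x=fy'$ for some $y'\leq y$.
\end{lemma}
\begin{proof}
The property is stable under composition. If $f$ is a kernel, take $y'=f^\dag x$. If $f=k_a^\dag$, let $\tilde x=k_ax\leq P_ay$ and $y'=y\wedge(\tilde x\vee\neg a)$. By modularity,
\[y'\vee\neg a=(y\vee\neg a)\wedge(\tilde x\vee\neg a)=\tilde x\vee\neg a.\]
So $P_ay'=\tilde x$ by Lemma \ref{lem:basic}(a).
\end{proof}

\begin{lemma}\label{lem:pure}
For a state $a$, the following are equivalent:
\begin{itemize}
\item[(a)] $a$ is pure;
\item[(b)] for each object $W$, every state below $\top_W\otimes a$ has the form $w\otimes a$;
\item[(c)] $P_a=aa^\dag$.
\end{itemize}
In particular, the states below a pure state are its scalar multiples.
\end{lemma}
\begin{proof}
Lemma \ref{lem:lift} applied to $\id_W\otimes a$ shows that (a) implies (b). Assume (b). Since $\name{P_a}\leq\top\otimes a$, we have $P_a=av^\dag$ for some state $v$. So $P_a=P_aP_a^\dag=(v^\dag v)\cdot aa^\dag$. Taking ranges gives $(v^\dag v)\cdot a=a$, and (c) follows. Assume (c), and split the scalar $a^\dag a$ by a kernel $j$. Then $aj$ is a kernel, and $a=(aj)j^\dag$.
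\end{proof}

\begin{lemma}\label{lem:inverse}
Let $f:X\to Y$ be pure with $f\top=\top$ and $f^\dag\top=\top$. Then $f$ is invertible. If $Y$ is connected, then $f^{-1}$ is pure.
\end{lemma}
\begin{proof}
We have $\eta_Y\leq(\id\otimes f)\top$, so Lemma \ref{lem:lift} gives a $g$ with $fg=\id$. The same argument for $f^\dag$ gives a left inverse. The isomorphism $\id\otimes f$ sends $\name g$ to $\eta_Y$, and condition (b) of Lemma \ref{lem:pure} is invariant under isomorphisms.
\end{proof}

\subsection{Pointed objects}

\begin{definition}
A \emph{pointed object} is a connected object $Y$ with a pure state $p=p_Y$ such that $p^\dag p=1$. We write $h=h_Y=\neg p$. The category $\T(\Q)$ has the pointed objects as objects. Its morphisms $Y\to Y'$ are the pure $f$ with $fp=p'$ and $fh\leq h'$.
\end{definition}

The example to keep in mind is $Y=\CC\oplus H$. A morphism is then a line $\CC(1\oplus t)$, which determines the operator $t$ exactly \cite{TullPhases}.

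For a morphism $f$, the state $f^\dag p'$ is orthogonal to $h$. So it is a scalar multiple of $p$, and the scalar is $p^\dag f^\dag p'=1$. Also $f^\dag h'\leq h$. Thus $\T(\Q)$ is a dagger category. For $a\leq h$, the object $Y_{p\vee a}$ is pointed by $k_{p\vee a}^\dag p$, and $k_{p\vee a}$ is a dagger mono in $\T(\Q)$.

\begin{lemma}\label{lem:kernels}
$\T(\Q)$ has a zero object and dagger kernels. Each morphism is of the form $kml^\dag$, where $k$ and $l$ are dagger kernels and $m$ is invertible.
\end{lemma}
\begin{proof}
The pointed object $(I,1)$ is a zero object, and the zero morphisms are the $p'p^\dag$. A morphism $f$ is zero if and only if $fh=0$, because then $f=fP_p=fpp^\dag$. Hence for $a\leq h$ and a morphism $g:Z\to Y$, the composite $k_{p\vee(h\wedge\neg a)}^\dag g$ is zero if and only if $gh_Z\leq a$, that is, if and only if $g$ factors through $k_{p\vee a}$. So each $k_{p\vee a}$ is a dagger kernel. In the same way, the one with $a=\neg(f^\dag\top)$ is a dagger kernel of $f$.

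Let $k=k_{f\top}$, $l=k_{f^\dag\top}$ and $m=k^\dag fl$. By Lemma \ref{lem:inverse}, $m$ has a pure inverse. This inverse and its dagger preserve the points, so it lies in $\T(\Q)$.
\end{proof}

For pointed objects $Y$ and $Y'$ we define two objects, both pointed by $p\otimes p'$:
\[Y\odot Y'=(Y\otimes Y')_{(p\otimes p')\vee(h\otimes h')},\qquad Y\oplus Y'=(Y\otimes Y')_{(p\otimes p')\vee(h\otimes p')\vee(p\otimes h')}.\]
We will not use $\oplus$ for biproducts of $\Q$ in this section.

Any bracketing of $Y_1\odot\dots\odot Y_n$ embeds in $Y_1\otimes\dots\otimes Y_n$ by a kernel $k$ with range $\bigotimes p_i\vee\bigotimes h_i$. Let $g$ be a pure morphism between two such tensor products that sends $\bigotimes p_i$ to $\bigotimes p'_j$ and $\bigotimes h_i$ into $\bigotimes h'_j$. Then $g$ has a \emph{restriction}: a unique morphism $\tilde g$ of $\T(\Q)$ with $k'\tilde g=gk$. Restriction respects composition.

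We define $f\odot f'$ by restricting $f\otimes f'$. This makes $\odot$ a dagger bifunctor. The associator and the symmetry of $\Q$ restrict to natural unitaries, and these inherit the coherence equations.

\subsection{Addition}

Let $V(Y)$ be the set of pure states $v$ of a pointed object $Y$ with $p^\dag v=1$.

\begin{lemma}\label{lem:affine}
Let $W$ be a pointed object with $h=a\vee b$ and $a\perp b$. Let $v\leq p\vee a$ and $w\leq p\vee b$ be elements of $V(W)$. Then there is a unique $u\in V(W)$ with $P_{\neg b}u=v$ and $P_{\neg a}u=w$.
\end{lemma}
\begin{proof}
Put $u=(v\vee b)\wedge(w\vee a)$. Since $P_pw=p$, we have $w\vee a\vee b=\top$. So $u\vee b=v\vee b$ by modularity, whence $P_{\neg b}u=v$. Similarly, $P_{\neg a}u=w$. In particular, $p^\dag u=p^\dag v=1$.

Every state below $v$ has the form $s\cdot v$, and $p^\dag(s\cdot v)=s$. So $v\wedge h=0$, and likewise $w\wedge h=0$. By modularity,
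\[u\wedge h=\big(b\vee(v\wedge h)\big)\wedge\big(a\vee(w\wedge h)\big)=b\wedge a=0.\]
Thus $p^\dag k_u:W_u\to I$ satisfies the hypotheses of Lemma \ref{lem:inverse}. Its inverse is a pure state of $W_u$, and being invertible it equals $\top$. Hence $u=k_u\top$ is pure.

Any other solution lies below $v\vee b$ and $w\vee a$, so it is of the form $s\cdot u$. Applying $p^\dag$ gives $s=1$.
\end{proof}

\begin{proposition}\label{prop:abelian}
$\T(\Q)$ is abelian and has finite dagger biproducts. The subobjects of $Y$ are the $k_{p\vee a}$ with $a\leq h$, and the image of the subobject $a$ under $f$ is $fa$.
\end{proposition}
\begin{proof}
Point $Z^*$ by $(p_Z)_*$. By \eqref{eq:names}, a pure $f:Z\to Y$ lies in $\T(\Q)$ if and only if $\name f$ is orthogonal to $(p_Z)_*\otimes h$ and to $(h_Z)_*\otimes p$, and $((p_Z)_*\otimes p)^\dag\name f=1$. This gives a bijection
\[\T(\Q)(Z,Y)\cong V(Z^*\odot Y),\]
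which is natural in $Y$.

The morphisms $\id\otimes p'$ and $p\otimes\id$ give orthogonal dagger monos $i:Y\to Y\oplus Y'$ and $i':Y'\to Y\oplus Y'$ in $\T(\Q)$. Let $W=Z^*\odot(Y\oplus Y')$. Then $\id\odot i$ and $\id\odot i'$ are kernels with ranges $p_W\vee a$ and $p_W\vee b$, where
\[a=(h_Z)_*\otimes h\otimes p',\qquad b=(h_Z)_*\otimes p\otimes h'.\]
These states are orthogonal with join $h_W$. By Lemma \ref{lem:affine}, $Y\oplus Y'$ is a product with projections $i^\dag$ and $i'^\dag$. Hence it is a dagger biproduct, and morphisms can be added.

The endomorphism $\left(\begin{smallmatrix}\id&\id\\0&\id\end{smallmatrix}\right)$ of $Y\oplus Y$ has zero kernel and zero cokernel. It is invertible by Lemma \ref{lem:kernels}, and the upper right entry of its inverse is an additive inverse of $\id_Y$. So $\T(\Q)$ is additive. The factorization in Lemma \ref{lem:kernels} shows that it is abelian, and gives the description of subobjects and images.
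\end{proof}

\subsection{Qubits}

It remains to find a unit for $\odot$.

\begin{definition}
A \emph{qubit} is a pointed object $M$ such that $h_M$ is pure, together with a pure state $\psi$ such that $\psi^\dag p_M=\psi^\dag h_M=1$.
\end{definition}

\begin{lemma}\label{lem:qubit}
If some pointed object $Y$ satisfies $h^\dag h=1$, then $\Q$ has a qubit.
\end{lemma}
\begin{proof}
Let $e=p_*\otimes p$. Take $M=(Y^*\otimes Y)_{e\vee\eta}$, with point $e$ and $\psi=\eta$. Then $h_M=P_{\neg e}\eta$ is pure, and $\eta^\dag e=1$. By Lemma \ref{lem:basic}(d),
\[\eta^\dag h_M=h_M^\dag h_M=\top^\dag h_M\geq(h_*\otimes h)^\dag h_M=(h_*\otimes h)^\dag\eta=h^\dag h=1.\qedhere\]
\end{proof}

Given a qubit, let $\lambda_Y:M\odot Y\to Y$ be the restriction of $\psi^\dag\otimes\id$. It is natural in $Y$ and has range $\top$. A state annihilated by $\lambda_Y$ lies below $h_M\otimes h$. By Lemma \ref{lem:pure} it has the form $h_M\otimes w$, and then $w=\lambda_Y(h_M\otimes w)=0$. So $\lambda_Y$ is invertible by Lemma \ref{lem:inverse}.

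Put $\rho=\lambda\sigma$. Both sides of the triangle identity are restrictions of $\id\otimes\psi^\dag\otimes\id$. Hence $(\T(\Q),\odot,M)$ is symmetric monoidal. We call the qubit \emph{balanced} if $\lambda$ is unitary.

\begin{lemma}\label{lem:balanced}
A qubit is balanced if and only if $\lambda_M\lambda_M^\dag=\id$. If $\Q$ has a qubit, then it has a balanced one. For balanced qubits $M$ and $M'$, there is a unique $u:M\to M'$ in $\T(\Q)$ with $\psi'^\dag u=\psi^\dag$, and it is unitary.
\end{lemma}
\begin{proof}
The automorphisms $c_Y=\lambda_Y\lambda_Y^\dag$ are selfadjoint and natural, and $c_{Y\odot Y'}=c_Y\odot\id$. So $c_Y\lambda_Y=\lambda_Y(c_M\odot\id)$, which proves the first claim.

Let $k$ embed $M\odot M$ in $M\otimes M$. The state $c^{-1}k^\dag(\psi\otimes\psi)$ makes $M\odot M$ a qubit, with unitor $\tilde\lambda_Y=c_Y^{-1}\lambda_Y\lambda_{M\odot Y}$. By naturality, $\tilde\lambda\tilde\lambda^\dag=c^{-1}ccc^{-1}=\id$.

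For the last claim, let $\lambda$ and $\lambda'$ be the unitors of $M$ and $M'$, and take $u=\lambda_{M'}\sigma(\lambda'_M)^\dag$. Both $\psi'^\dag\lambda_{M'}\sigma$ and $\psi^\dag\lambda'_M$ are induced by $\psi'^\dag\otimes\psi^\dag$, so $\psi'^\dag u=\psi^\dag$. Any solution $u$ satisfies $\lambda'_M(u\odot\id_M)=\lambda_M$. This determines $u$, because $-\odot M$ is faithful.
\end{proof}

\begin{theorem}\label{thm:linear}
Suppose that $\Q$ has a qubit, and fix a balanced one. Then $\T(\Q)$ is a positive tensor category, and there is a fully faithful homomorphism
\[\Psi:\OS(\T(\Q))\to\Q,\qquad Y\mapsto Y_h,\]
whose image consists of connected objects. Every connected object $X$ with $\eta^\dag\eta=1$ is a retract of an object in this image.
\end{theorem}
\begin{proof}
For the first claim it remains to construct duals. Let $\theta_Z:(Y\odot Y^*)\odot Z\to Z$ be the restriction of $\epsilon_Y\otimes\id$. It is natural in $Z$, and $\theta_{Z\odot Z'}=\theta_Z\odot\id$. Hence $\epsilon'=\theta_M\rho^{-1}:Y\odot Y^*\to M$ satisfies $\lambda_Z(\epsilon'\odot\id)=\theta_Z$. Put $\eta'=\sigma\epsilon'^\dag$. Since the unitors are unitary, the first zigzag composite of $\eta'$ and $\epsilon'$ is
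\[(\epsilon\otimes\id)\,P_c\,(\id\otimes\eta),\qquad c=(p\otimes p_*\otimes p)\vee(h\otimes h_*\otimes h).\]
By \eqref{eq:names}, the ranges of $\epsilon^\dag\otimes\id$ and $\id\otimes\eta$ lie below
\[a=\big((p\otimes p_*)\vee(h\otimes h_*)\big)\otimes\top\quad\text{and}\quad b=\top\otimes\big((p_*\otimes p)\vee(h_*\otimes h)\big),\]
respectively. By Lemma \ref{lem:basic}(c), $P_c=P_aP_b$. So the composite equals $(\epsilon\otimes\id)(\id\otimes\eta)=\id$. The second zigzag identity is proved in the same way.

Define $\Phi:\T(\Q)\to\Q$ by $\Phi Y=Y_h$ and $\Phi f=k_{h'}^\dag fk_h$. This is a dagger functor. We have unitaries $\Phi(Y\odot Y')\cong\Phi Y\otimes\Phi Y'$ by Lemma \ref{lem:basic}(b), and $\Phi M\cong I$ via $h_M$. They make $\Phi$ strong symmetric monoidal, because the coherence morphisms are restrictions and $\psi^\dag h_M=1$. In particular, $\Phi$ preserves duals.

By Proposition \ref{prop:abelian}, $\Sub(Y)$ is the lattice of states of $\Phi Y$. Under this identification, taking the image under $f$ is composition with $\Phi f$, and $\odot$ of subobjects is $\otimes$ of states. We obtain order isomorphisms
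\[\Sub(Y^*\odot Y')\cong\Q(I,(\Phi Y)^*\otimes\Phi Y')\cong\Q(\Phi Y,\Phi Y'),\]
which preserve composition and $\otimes$ and send $[f]$ to $\Phi f$. They define $\Psi$. Every morphism $U$ of $\OS(\T(\Q))$ equals $[f](\id\otimes\top_U)$, where $f:Y\odot U\to Y'$ is evaluation. Since $\Psi$ preserves largest morphisms and $\Phi$ preserves the dagger, $\Psi$ preserves the dagger.

Finally, let $X$ be connected with $\eta^\dag\eta=1$, and let $A=X^*\otimes X$. Since $\top^\dag\top\geq\eta^\dag\eta=1$, the morphism $\top\otimes\id:X\to A$ is a dagger mono. The object $(A\otimes M)_{(\eta\otimes p_M)\vee(\top\otimes h_M)}$, pointed by $\eta\otimes p_M$, is sent to $A$ by $\Phi$.
\end{proof}

\section{The classical base}\label{sec:classical}

In this section, $\Q$ is a complete quantum allegory.

\subsection{Classical objects}

\begin{definition}
An object $B$ is \emph{classical} if it carries a cocommutative comonoid $(\delta,\top^\dag)$ that satisfies the Frobenius law $\delta\delta^\dag=(\delta^\dag\otimes\id)(\id\otimes\delta)$.
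\end{definition}

\begin{lemma}\label{lem:delta}
Let $(\delta,\top^\dag)$ be a comonoid that satisfies the Frobenius law. Then $\delta$ is a kernel and $\delta\delta^\dag\leq\id$. If $\sigma\delta\top=\delta\top$, then $\delta$ is cocommutative.
\end{lemma}
\begin{proof}
Since $\top\top^\dag\geq\id$, the counit laws give $\delta\leq\id\otimes\top$ and $\delta\leq\top\otimes\id$. Hence
\[\delta\delta^\dag\leq(\id\otimes\top^\dag\otimes\id)(\id\otimes\top\otimes\id)\leq\id,\qquad \delta^\dag\delta\leq\delta^\dag(\id\otimes\top)=\id.\]
If $z$ is the complement of $\delta^\dag\delta$ below $\id$, then $\delta z=0$, so $z=0$ by the counit law. So $\delta$ is a kernel by Lemma \ref{lem:basic}(d). If $\sigma\delta$ has the same range as $\delta$, then $\sigma\delta=\delta u$ for some $u$. Applying $\id\otimes\top^\dag$ gives $u=\id$.
\end{proof}

\begin{proposition}\label{prop:classical}
The classical objects and the maps between them form a Boolean $\infty$-pretopos $\E$. The full subcategory of $\Q$ on the classical objects is equivalent to $\Rel(\E)$.
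\end{proposition}
\begin{proof}
Classical objects include $I$ and are closed under $\otimes$ and biproducts, and they are self-dual with cups $\delta\top$. We check the conditions of Theorem \ref{thm:CW}. Condition (1) follows from Lemmas \ref{lem:basic}(b) and \ref{lem:delta}.

Let $a$ be a state of a classical object, and put $z=\delta^\dag(a\otimes\id)$. Then $z\leq\id$ and $z\top=a$. By Lemma \ref{lem:basic}(d),
\[\delta^\dag(a\otimes a)=zz\top=a,\qquad a^\dag=\top^\dag z=(\delta\top)^\dag(a\otimes\id).\]
Apply this to the state of $A\otimes B$ that corresponds to a morphism $r:A\to B$ between classical objects. The second equation gives (3). The first gives $r=\delta^\dag(r\otimes r)\delta$, whence $\delta r\leq(r\otimes r)\delta$. The other inequality in (2) is trivial.

By Theorem \ref{thm:CW}, the splitting of a projection on a classical object is again classical, so the subcategory is equivalent to $\Rel(\E)$. The subobjects of $B$ in $\E$ correspond to the morphisms $z\leq\id_B$, which form a Boolean algebra.
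\end{proof}

\subsection{Slices}

For $B\in\E$, let $\Q[B]$ have the objects of $\Q$, with $\Q[B](X,Y)=\Q(B\otimes X,Y)$. Composition and $\otimes$ copy the parameter $B$ by means of $\delta$. This Kleisli category is dagger compact \cite{HKarvonen,HV}, and it is a dagger compact quantaloid with the joins of $\Q$. The assignment
\[r\mapsto\bar r=(\id\otimes r)(\delta\otimes\id):B\otimes X\to B\otimes Y\]
is a faithful dagger functor $\Q[B]\to\Q$. We put $\Q_B=\Split(\Q[B])$.

For $f:A\to B$ in $\E$ we put $f^*r=r(f\otimes\id)$. Since $f$ is a comonoid homomorphism whose dagger is its transpose, $f^*$ is a strict homomorphism $\Q[B]\to\Q[A]$, and it preserves $\top$. It extends to $\Q_B\to\Q_A$.

\begin{proposition}\label{prop:slices}
The $\Q_B$ form an $\E$-indexed quantum allegory $\Q_\bullet$, and $\Q_{\coprod_iB_i}\simeq\prod_i\Q_{B_i}$. There is an equivalence $\Sigma:\Matr_\E(\Q_\bullet)\to\Q$ that sends $(B,(X,e))$ to the splitting of $\bar e$.
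\end{proposition}
\begin{proof}
The assignment $a\mapsto\bar a\top$ is an order isomorphism from the states of $X$ in $\Q[B]$ to the states of $B\otimes X$ in $\Q$. It preserves and reflects orthogonality by Lemma \ref{lem:basic}(a). So $\Q[B]$ satisfies (Q1), and (Q3) follows by passing to $\bar r$.

For (Q2), it suffices to show that each $P_a$ on $B\otimes X$ has the form $\bar s$. By Lemma \ref{lem:basic}(b) and (d), $\id_B\otimes P_a=P_{\top\otimes a}$ commutes with $\delta\delta^\dag\otimes\id_X$. Precomposing with $\top\otimes\id$ gives $(\delta\otimes\id)P_a=(\id\otimes P_a)(\delta\otimes\id)$. Applying $\id\otimes\top^\dag\otimes\id$ now gives $P_a=\bar s$ with $s=(\top^\dag\otimes\id)P_a$. So $\Q[B]$ is a quantum allegory, and by Lemma \ref{lem:split} so is $\Q_B$.

The left adjoint of $f^*$ is $\exists_fr=r(f^\dag\otimes\id)$. The Beck--Chevalley condition is the identity $f^\dag g=pq^\dag$ for pullbacks in $\Rel(\E)$. By Lemma \ref{lem:hom}, $\exists_f((f^*e')r(f^*e))=e'(\exists_fr)e$, so $\exists_f$ restricts to the homsets of the splittings.

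A morphism of $\Q[\coprod_iB_i]$ is a family of morphisms of the $\Q[B_i]$. Any family of objects $(X_i,e_i)$ is unitarily isomorphic to a family with common underlying object $\bigoplus_iX_i$. This gives the statement about coproducts.

Finally, the self-duality of $B$ gives $\Q(A\otimes X,B\otimes Y)\cong\Q[A\otimes B](X,Y)$. By the Frobenius law, this bijection turns composition, $\dag$ and $\otimes$ into the corresponding matrix operations, and it turns $\bar e$ into $[a=a']\,e(a)$. So $\Sigma$ is a fully faithful homomorphism. It is essentially surjective because $\Sigma(I,(X,\id))=X$.
\end{proof}

In $\Q_B$ we always choose $(X,eP_a)$ as the kernel of a state $a$ of $(X,e)$. By Lemma \ref{lem:hom}, the functors $f^*$ then preserve the constructions of Section \ref{sec:linear} strictly.

\subsection{The base of an object}

\begin{proposition}\label{prop:base}
For each object $X$ of $\Q$ there are a classical object $B$ and a connected object $\tilde X$ of $\Q_B$ with $\eta^\dag\eta=1$ such that $\Sigma(B,\tilde X)\cong X$.
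\end{proposition}
\begin{proof}
Composition of names makes $A=X^*\otimes X$ a symmetric dagger Frobenius monoid $(A,m,\eta)$ \cite{HV}. So $\omega=m^\dag\eta$ satisfies $\sigma\omega=\omega$ and
\[m^\dag=(\id\otimes m)(\omega\otimes\id)=(m\otimes\id)(\id\otimes\omega).\]
Let $k:B\to A$ be a kernel with range $\eta$. The range of $m(k\otimes k)$ is $\eta$, so $m(k\otimes k)=k\mu$ for a unique $\mu$. Then $(B,\mu,\top)$ is a monoid. Put $\delta=\mu^\dag$ and $\omega_B=\delta\top=(k^\dag\otimes k^\dag)\omega$.

We have $(\eta^\dag\otimes\id)\omega=\eta=(\id\otimes\eta^\dag)\omega$, so $\omega$ is orthogonal to $\eta\otimes\neg\eta$ and to $\neg\eta\otimes\eta$. By (Q2) it follows that
\begin{equation}\label{eq:omega}
(k^\dag\otimes\id)\omega=(\id\otimes k)\omega_B,\qquad(\id\otimes k^\dag)\omega=(k\otimes\id)\omega_B.
\end{equation}
Substituting these in $\delta=(k^\dag\otimes k^\dag)m^\dag k$ gives
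\[\delta=(\id\otimes\mu)(\omega_B\otimes\id)=(\mu\otimes\id)(\id\otimes\omega_B).\]
Together with associativity, this implies the Frobenius law. Since $\sigma\omega_B=\omega_B$, Lemma \ref{lem:delta} shows that $B$ is classical.

Let $\nu\in\Q[B](X,X)$ be the morphism whose name is $k$. The equations $m(k\otimes k)=k\delta^\dag$, \eqref{eq:omega} and $k\top=\eta$ say, respectively, that
\[\nu(b')\nu(b)=[b=b']\,\nu(b),\qquad\nu(b)^\dag=\nu(b),\qquad\bigvee_b\nu(b)=\id_X.\]
So $\tilde X=(X,\nu)$ is an object of $\Q_B$, and $\nu$ is a unitary $(B,\tilde X)\to(I,X)$ in $\Matr_\E(\Q_\bullet)$.

The cup of $\tilde X$ is $k$, and $\bar k=(\id\otimes k)\delta$ is a composite of kernels in $\Q$. Thus $\bar k^\dag\bar k=\id$ and $\bar k\bar k^\dag=P_{\bar k\top}$. In $\Q_B$ these equations read $\eta^\dag\eta=1$ and $\eta\eta^\dag=P_\eta$. So $\tilde X$ is connected by Lemma \ref{lem:pure}.
\end{proof}

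\subsection{Descent}

We call the scalar $\top_B^\dag\top_B$ the \emph{support} of $B$. A \emph{cocycle} on $N\in\Q_B$ is a unitary $u(b,b'):N(b)\to N(b')$ such that $u(b',b'')u(b,b')=u(b,b'')$.

\begin{lemma}\label{lem:descent}
Let $B$ have support $1$, and let $u$ be a cocycle on $N\in\Q_B$. Then there are an object $N_0$ of $\Q$ and a unitary $m(b):N_0\to N(b)$ with $u(b,b')m(b)=m(b')$. Morphisms that commute with cocycles descend uniquely to $\Q$. Descent preserves purity of states and connectedness.
\end{lemma}
\begin{proof}
We have $u(b,b)=\id$ and $u(b',b)=u(b,b')^\dag$. Since $B$ has support $1$, the matrix $u$ is a projection on $(B,N)$. Split it in $\Q$. This gives $m(b):N_0\to N(b)$ with
\[m(b')m(b)^\dag=u(b,b'),\qquad\bigvee_bm(b)^\dag m(b)=\id.\]
So $m(b)m(b)^\dag=\id$ and $u(b,b')m(b)\leq m(b')$. Interchanging $b$ and $b'$ turns the inequality into an equality. Hence $m(b)^\dag m(b)$ does not depend on $b$, and so it equals $\id$.

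If a morphism $r(b)$ between objects of $\Q$ satisfies $r(b)=r(b')$, then $r(b)=\bigvee_{b'}r(b')$. So it comes from $\Q$, and uniquely so, since $\bigvee_br_0=r_0$ for $r_0$ in $\Q$. Purity of a state is the equation $P_a=aa^\dag$, which is therefore reflected.
\end{proof}

\section{The classification theorem}\label{sec:main}

\subsection{Statement and proof}

\begin{theorem}\label{thm:main}
A dagger compact quantaloid $\Q$ is a complete quantum allegory if and only if
\[\Q\simeq\Rel(\E_0)\times\qRel(\E,\T)\]
for a Boolean $\infty$-pretopos $\E_0$ and a quantum site $(\E,\T)$. The base $\E$ can be chosen to be a Boolean $\infty$-pretopos as well. Every quantum allegory embeds fully and faithfully in such a product.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:OS} and \ref{prop:Matr}, every such product is a complete quantum allegory. The last claim follows from the first by passing to the completion.

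Let $\Q$ be a complete quantum allegory. Let $q$ be the join of the supports of all classical $B$ for which $\Q_B$ has a qubit. The scalars $q$ and $\neg q$ decompose $I$ into a biproduct of two classical objects. By Proposition \ref{prop:slices}, $\Q$ is then a product of two complete quantum allegories. Classical objects, slices and qubits in a product are computed factorwise. So it suffices to treat the cases $q=0$ and $q=1$.

\emph{The case $q=0$.} Let $X$ be an object, and take $B$ and $\tilde X$ as in Proposition \ref{prop:base}. In $\Q_B$, the object $\tilde X^*\otimes\tilde X$ is pointed by $\eta$. Let $h=\neg\eta$. The scalar $h^\dag h$ of $\Q_B$ corresponds to a subobject $B'$ of $B$, and it becomes $1$ in $\Q_{B'}$. By Lemma \ref{lem:qubit}, $\Q_{B'}$ has a qubit, so $B'$ has support $0$. Hence $h=0$, that is, $\top\top^\dag=\id_{\tilde X}$. Also $\top^\dag\top\geq\eta^\dag\eta=1$. So $\tilde X$ is unitarily isomorphic to the unit of $\Q_B$, and $X\cong B$ is classical. By Proposition \ref{prop:classical}, $\Q\simeq\Rel(\E)$.

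\emph{The case $q=1$.} Choose a set of classical objects whose slices have qubits and whose supports have join $1$. Their coproduct $B$ has support $1$. By Proposition \ref{prop:slices} and Lemma \ref{lem:balanced}, $\Q_B$ has a balanced qubit $M$. By the same lemma, applied in $\Q_{B\times B}$, there is a unique unitary of pointed objects $u(b,b'):M(b)\to M(b')$ that carries $\psi(b)$ to $\psi(b')$. Uniqueness in $\Q_{B\times B\times B}$ shows that $u$ is a cocycle. By Lemma \ref{lem:descent}, $\Q$ itself has a qubit.

Fix a balanced qubit in $\Q_I\simeq\Q$ and pull it back to all slices. By Theorem \ref{thm:linear}, each $\T_B=\T(\Q_B)$ is a positive tensor category. The functors $f^*$ preserve the dagger symmetric monoidal structure, kernels and biproducts. The lattice $\Sub(Y)$ is the interval of states below $h_Y$. Since $a\leq f^*h_Y$ implies $\exists_fa\leq h_Y$, the left adjoints and the Beck--Chevalley condition are inherited from Proposition \ref{prop:slices}. So $(\E,\T)$ is a quantum site.

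The fully faithful homomorphisms $\Psi:\OS(\T_B)\to\Q_B$ commute with the $f^*$. Being order isomorphisms on homsets, they also commute with the $\exists_f$. They therefore induce a fully faithful homomorphism
\[\Matr_\E(\OS(\T))\longrightarrow\Matr_\E(\Q_\bullet)\simeq\Q.\]
For any $X$, Theorem \ref{thm:linear} shows that $\tilde X$ is a retract of some $\Psi Y$ in $\Q_B$. So $X$ is a retract of $\Sigma(B,\Psi Y)$. Hence the image generates $\Q$, and $\Q\simeq\qRel(\E,\T)$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\Q$ be a binary complete quantum allegory. Then exactly one of the following holds.
\begin{itemize}
\item[(a)] Every object is classical, and $\Q\simeq\Rel(\E)$ for a two-valued Boolean $\infty$-pretopos $\E$.
\item[(b)] $\Q$ has a qubit, and the scalars of $\T(\Q)$ form a field $K$ of characteristic zero with an involution.
\end{itemize}
\end{corollary}
\begin{proof}
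We have $q=0$ or $q=1$. The cases exclude each other, because the states of a qubit do not form a distributive lattice. In case (b), the unit of the abelian category $\T(\Q)$ has exactly two subobjects, so $K$ is a field. For $n\geq1$, the diagonal $v:\mathbf 1\to\mathbf 1^{\oplus n}$ is nonzero, so $n=v^\dag v\neq0$.
\end{proof}

\subsection{Quantum topoi}

By a \emph{Boolean quantum topos} we mean the monoidal category $\Maps(\Q)$ of a complete quantum allegory $\Q$ with a generating set. When all objects are classical, these are exactly the Boolean Grothendieck topoi. The next proposition shows that they have the two properties that \cite{JL} associates with quantum topoi. Its proof adapts the construction of power allegories in \cite[Section 2.4]{FS}.

\begin{proposition}
If a complete quantum allegory $\Q$ has a generating set, then $\Maps(\Q)\to\Q$ has a right adjoint, and $\Maps(\Q)$ is symmetric monoidal closed.
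\end{proposition}
\begin{proof}
Enlarge the generating set so that it contains $A_a$ for each of its members $A$ and each state $a$. By Lemma \ref{lem:basic}(e), every object $Z$ then admits a map $g:G'\to Z$ with $gg^\dag=\id$, where $G'$ is a biproduct of generators.

Fix $X$ and $Y$. Let $F(Z)$ be either the set of all morphisms $Z\otimes X\to Y$ or the set of all maps $Z\otimes X\to Y$. We must show that $F$ is representable on $\Maps(\Q)$. Let $G$ be the biproduct of one copy of $A$ for each generator $A$ and each element of $F(A)$, and let $u\in F(G)$ be the copairing. The join $e$ of all $t:G\to G$ with $u(t\otimes\id)\leq u$ and $u(t^\dag\otimes\id)\leq u$ is an equivalence relation. Split it as $e=c^\dag c$ with $c:G\to N$ and $cc^\dag=\id$. Then $v=u(c^\dag\otimes\id)$ lies in $F(N)$, and $v(c\otimes\id)=u$.

Given $r\in F(Z)$, there is a map $j:G'\to G$ with $r(g\otimes\id)=u(j\otimes\id)$. The selfadjoint morphism $t=jg^\dag gj^\dag$ satisfies $u(t\otimes\id)=u(jj^\dag\otimes\id)\leq u$, so $t\leq e$. Hence $f=cjg^\dag$ is a map, and $v(f\otimes\id)=r$. If $f'$ is another such map, then $c^\dag ff'^\dag c\leq e$ by the definition of $e$. So $ff'^\dag\leq\id$, whence $f\leq f'$, and by symmetry $f=f'$.
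\end{proof}

\section{Galois and Tannakian categories}\label{sec:finite}

\begin{definition}
An object $X$ of a quantum allegory is \emph{finite} if for some $n$ we have $\id_{X^{\otimes n}}\leq\bigvee_{\pi\neq1}\sigma_\pi$, where $\sigma_\pi$ permutes the factors according to $\pi\in S_n$.
\end{definition}

Retracts of finite objects are finite, by naturality of the symmetry. A classical object is finite if and only if, for some $n$, it has no injective $n$-tuples.

We use three reconstruction theorems.
\begin{itemize}
\item A Galois category is equivalent to the category of finite continuous $G$-sets for a profinite group $G$ \cite[Expos\'e V]{SGA1}.
\item Let $\T$ be an essentially small rigid abelian symmetric tensor category whose scalars form a field of characteristic zero. Then $\T$ is Tannakian if and only if the dimensions of all objects are natural numbers \cite[Th\'eor\`eme 7.1]{Deligne}.
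\item An essentially small symmetric C*-tensor category with conjugates, direct sums, subobjects, simple unit and trivial twist is equivalent to $\Rep(G)$ for a compact group $G$ \cite{DR,HM}.
\end{itemize}

\begin{theorem}\label{thm:finite}
A dagger compact quantaloid $\Q$ is a binary complete quantum allegory generated by a set of finite objects if and only if it is equivalent to one of the following:
\begin{itemize}
\item[(a)] $\Rel(G\text{-}\Set)$, where $G\text{-}\Set$ is the topos of continuous actions of a profinite group $G$;
\item[(b)] $\qRel(\T)$, where $\T$ is a positive tensor category that is Tannakian over a field $K$ of characteristic zero.
\end{itemize}
If in case (b) $K$ is $\CC$ with complex conjugation, then $\Q\simeq\qRel(\Rep(G))$ for a compact group $G$.
\end{theorem}
\begin{proof}
The quantaloids in (a) and (b) have the stated properties. For (b), note that the vanishing of $\Lambda^nH$ expresses the identity of $H^{\otimes n}$ as a linear combination of the other permutations.

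Conversely, let $\Q$ have these properties. For a finite classical object $B$, let $n$ be maximal such that the object $F$ of injective $n$-tuples in $B$ is nonzero. Since $\Q$ is binary, $F$ has support $1$. By maximality, each $x\in F$ enumerates $B$. That is, $(x,i)\mapsto(x,x_i)$ is an isomorphism $F\times n\to F\times B$.

Suppose that case (a) of Corollary \ref{cor:dichotomy} holds. Then $\E$ is a two-valued Grothendieck topos generated by its finite objects, which are locally constant by the previous paragraph. They are closed under finite limits and have finitely many subobjects. So $\E$ is coherent, and it has a point by Deligne's theorem \cite[Section IX.11]{MM}. This point makes the finite objects a Galois category, and $\E\simeq G\text{-}\Set$.

Now suppose that $\Q$ has a qubit, and let $\T=\T(\Q)$. We first show that each finite $X$ is a retract of a connected object. Take $B$ and $\tilde X$ as in Proposition \ref{prop:base}. The dagger mono $\top:I\to\tilde X$ of $\Q_B$ makes $B$ a retract of $X$, so $B$ is finite. Let $F$ and $n$ be as above. By Theorem \ref{thm:linear}, $X$ is a retract of $\Sigma(B,\Psi Y)$ for some $Y\in\T(\Q_B)$. Over $F$, consider
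\[D(x)=\bigoplus_{i=1}^n\Psi Y(x_i),\qquad N(x)=\Psi\Big(\bigoplus_{i=1}^nY(x_i)\Big),\]
where the first biproduct is taken in $\Q_F$ and the second in $\T(\Q_F)$. The inclusions of the summands of $N$ are orthogonal dagger monos, so they define a dagger mono $D\to N$. Any two elements of $F$ differ by a unique permutation. Permuting the summands gives cocycles on $D$ and $N$, with which this dagger mono commutes. The object $D$ descends to $\Sigma(B,\Psi Y)$, by the unitary with entries $[b=x_i]\,\id$. By Lemma \ref{lem:descent}, $N$ descends to a connected object, and $\Sigma(B,\Psi Y)$ is a retract of it.

Since $\Q$ is binary, every nonzero connected object satisfies $\eta^\dag\eta=1$. So Theorem \ref{thm:linear} gives $\Q\simeq\qRel(\T)$.

Next, let $Z$ be nonzero and connected, and let $m$ be a dagger mono from $Z$ to a biproduct of generators. Its components satisfy $\bigvee_im_i^\dag m_i=\id$. By Lemma \ref{lem:pure}, each $m_i^\dag m_i$ is $0$ or $\id$. So $Z$ is a retract of a single generator. It follows that $\T$ is essentially small, and that $\Psi H$ is finite for each $H\in\T$.

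Epimorphisms in $\T$ split, so finiteness of $\Psi H$ means that, for some $n$, the identity of $H^{\otimes n}$ is a $K$-linear combination of the other permutations. The kernel of $K[S_n]\to\mathrm{End}(H^{\otimes n})$ is then a nonzero ideal, so some Schur functor annihilates $H$. Let $d=\dim H=\eta^\dag\eta$. The dimension of a Schur functor applied to $H$ is a nonzero rational multiple of a product of factors $d+c$ with $c\in\mathbb Z$. Hence $d\in\mathbb Z$. For $l\geq1$ we have $d+l=v^\dag v\neq0$, where $v=(\eta,1,\dots,1)$ has $l$ entries equal to $1$. So $d\geq0$, and $\T$ is Tannakian.

Finally, let $K=\CC$ with complex conjugation. The homsets of $\T$ are finite-dimensional, and $f^\dag f=0$ implies $f=0$. Since $\T$ has dagger biproducts, it is a C*-category. Its twist is trivial because $\sigma\epsilon^\dag=\eta$. Hence $\T\simeq\Rep(G)$ for a compact group $G$.
\end{proof}

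The finiteness assumption cannot be dropped, even when connected objects generate.

\begin{example}
Order $K=\mathbb Q(t)$ so that $t$ exceeds every integer. Consider the $K$-linear category of oriented Brauer diagrams with loop value $t$, which underlies Deligne's category $\Rep(GL_t)$ \cite{DeligneSt}. Reflection of diagrams is a dagger. In the basis of diagrams with $n$ strands, the form $\Tr(f^\dag g)$ has $t^n$ on the diagonal and lower powers of $t$ elsewhere, so it is positive definite.

Adjoin finite direct sums and split the projections. The endomorphism algebras of the resulting category $\T$ are finite-dimensional with a positive involution. So they are semisimple, and each one-sided ideal is generated by a projection. Hence $\T$ is a positive tensor category, and $\qRel(\T)$ is a binary complete quantum allegory. Its generating object is connected, but it is not finite, because the permutation diagrams are linearly independent. So $\qRel(\T)$ is not equivalent to any quantaloid in Theorem \ref{thm:finite}.
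\end{example}

\section{Conclusions and future work}

Three axioms on a dagger compact quantaloid force it to decompose into a classical part and a linear part over a classical base. Quantum allegories are therefore presented by quantum sites, much as Grothendieck topoi are presented by sites, and an argument about operator spaces that is valid over every quantum site is valid in the nonclassical factor of every quantum allegory.

Two questions remain. First, we do not know whether modularity follows from the other hypotheses of \cite{JL}. Our proof that quantum allegories are linear uses it in Lemmas \ref{lem:lift} and \ref{lem:affine}. Second, orthocomplementation confines the base to Boolean logic, so neither non-Boolean topoi nor relations with values in a general quantale are covered. Extending the classification to them would require a replacement for the projections $P_a$.

\end{document}
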